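\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Symmetries of quiver Coulomb branches come from singularities of Higgs branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lie algebra of symmetries of the Coulomb branch of every good quiver gauge theory. Outside one explicit unframed family, its simple factors are read off from the Kleinian singularities of the Higgs branch, and its Weyl group is the Namikawa Weyl group of the Higgs branch. This was predicted by symplectic duality.
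\end{abstract}

\maketitle

\section{Introduction}

To a connected complex reductive group $G$ and a representation $N$, Braverman--Finkelberg--Nakajima \cite{BFN} attach a normal affine Poisson variety $\mc{M}_C=\Spec\mc{A}$, the Coulomb branch. The algebra $\mc{A}$ is graded, and its bracket has degree $-2$. The monopole operator of a coweight $\lambda$ has degree
\[
d(\lambda)=\sum_{\chi}|\chi(\lambda)|-\sum_{\alpha}|\alpha(\lambda)|,
\]
where $\chi$ runs over the weights of $N$, with multiplicity, and $\alpha$ over all roots of $G$. The theory is \emph{conical} if $d(\lambda)\ge 1$ for all $\lambda\neq0$, and \emph{good} if $d(\lambda)\ge2$ for all $\lambda\ne0$. For a conical theory, $\g:=\mc{A}_2$ is the Lie algebra of the group of graded Poisson automorphisms of $\mc{M}_C$. The construction exhibits only an abelian subalgebra $\mf{z}\subset\g$, spanned by the characters of $G$. The problem, which goes back to Gaiotto--Witten \cite{GW}, is to find all of $\g$.

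For quivers, Gaiotto--Witten predicted that the balanced vertices generate a semisimple subalgebra of $\g$, and the corresponding action was constructed in \cite[Appendix~A]{BFNring}. In general there are more symmetries than this; see \cite{GH}. Symplectic duality \cite[\S10]{BLPW} predicts that the Weyl group of $\g$ is the Namikawa Weyl group of the Higgs branch. On that basis, an algorithm for $\g$ was proposed in \cite{Sub}. These predictions can be checked when $\mc{M}_C$ has a second description, for instance as a hypertoric variety or a slice in an affine Grassmannian. We treat arbitrary quivers.

Let $Q$ be a quiver with vertex set $I$, possibly with loops and multiple arrows, and let $(-,-)$ be its symmetrized Euler form. For $v\in\Z_{>0}^I$, take
\[
G=\Big(\prod_{i\in I}\mathrm{GL}(v_i)\Big)\big/\C^\times,\qquad N=\mathrm{Rep}(Q,v).
\]
Framed quiver gauge theories are the case where some $v_i$ equals $1$. The Higgs branch $\mc{M}_H$ is the Hamiltonian reduction of $T^*N$ by $G$ at level zero. The slice to a symplectic leaf $\mc{L}\subset\mc{M}_H$ of codimension two is a Kleinian singularity. Let $\mf{s}_{\mc{L}}$ be the simple Lie algebra of the same type. The monodromy of the exceptional curves gives an action of $\pi_1(\mc{L})$ on $\mf{s}_{\mc{L}}$ by diagram automorphisms. Call $v$ \emph{doubled} if $v=2\beta$ for some $\beta\in\N^I$ with $(\beta,\beta)=-2$. This never happens for a framed theory.

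\begin{thm}\label{thm:main}
If the theory $(Q,v)$ is good and $v$ is not doubled, then $\g$ is reductive of rank $|I|-1$ and
\[
[\g,\g]\cong\bigoplus_{\mc{L}}\mf{s}_{\mc{L}}^{\,\pi_1(\mc{L})},
\]
where $\mc{L}$ runs over the codimension two leaves of $\mc{M}_H$.
\end{thm}

By Namikawa's definition \cite{Nam} of the Weyl group of a conical symplectic singularity, this gives:

\begin{cor}\label{cor:weyl}
Under the same assumptions, the Weyl group of $\g$ is isomorphic to the Namikawa Weyl group of $\mc{M}_H$.
\end{cor}

Theorem~\ref{thm:table} below computes $\g$ directly from $(Q,v)$ for every good quiver, including the doubled ones, where the rank goes up by one. In particular, $\g$ never has a factor of type $F_4$ or $C_n$ with $n\ge3$, as predicted in \cite{Sub}. Corollary~\ref{cor:weyl} can fail when $v$ is doubled.

The input from Coulomb branches is the following result, which holds for any gauge group. Part (b) is the prediction of \cite{GW} that monopole operators of degree one are free fields.

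\begin{thm}\label{thm:general}
Let $(G,N)$ be conical.
\begin{enumerate}
\item[(a)] The group of graded Poisson automorphisms of $\mc{M}_C$ is reductive, with Lie algebra $\g$.
\item[(b)] There is a graded Poisson isomorphism $\mc{M}_C\cong\C^{2k}\times\mc{M}'$, where $\C^{2k}$ is a symplectic vector space and $\mc{M}'$ has no non-zero functions of degree one.
\item[(c)] Suppose that $(G,N)$ is good and that no coweight with $d(\lambda)=2$ lies in the rational span of the coroots. Then $\mf{z}$ is a Cartan subalgebra of $\g$. Restriction to $\mf{z}$ is a bijection from the dominant coweights with $d(\lambda)=2$ to the roots of $\g$.
\end{enumerate}
\end{thm}

We compare $\mc{M}_C$ with two birational models from \cite{BFN}, obtained by abelianizing the gauge group and by removing the matter. Comparisons of this kind are used in \cite{Bel,Kl,Tel}. Once a mass is introduced, regularity can be tested on these two models. This controls the poles of the quantized algebra well enough to give it a positive trace, and positivity forces $\g$ to be reductive. A root system is determined by its triples of roots with sum zero, so we then do not need to compute any Poisson brackets.

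The trace is not ours. It is the sphere trace of \cite{DFPY,GO}, whose positivity is discussed in \cite{BPR,Gai}; we prove the properties that we need. The codimension two leaves of quiver varieties were classified by Bellamy--Schedler \cite{BS}, and Namikawa Weyl groups of quiver varieties were computed by Wu \cite{Wu}. We do not consider matter of non-cotangent type or quivers with symmetrizers.

\section{The proof}

\subsection{Two localizations}

Let $T\subset G$ be a maximal torus, with Lie algebra $\mf{t}$, coweight lattice $\Lambda$ and Weyl group $W$. Thus $\mf{z}=(\mf{t}^*)^W$. The algebra $\mc{A}$ has a second grading, by the \emph{charge} in $\pi_1(G)$. Up to an overall sign, $\xi\in\mf{z}$ acts on the component of charge $[\lambda]$ by the scalar $\xi(\lambda)$. The monopole formula \cite[Proposition~2.7, Remarks~2.8]{BFN} gives an isomorphism of bigraded vector spaces
\begin{equation}\label{eq:monopole}
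\mc{A}\cong\bigoplus_{\lambda\text{ dominant}}\C[\mf{t}]^{W_\lambda}\cdot y_\lambda .
\end{equation}
Here $\mf{t}^*$ has degree $2$ and charge $0$, while $y_\lambda$ has degree $d(\lambda)$ and charge $[\lambda]$. Since $d(\lambda)\equiv\sum_\chi\chi(\lambda)$ modulo $2$, the charge determines the parity of the degree.

Let $\mc{R}\to\Gr$ be the space of triples over the affine Grassmannian of $G$. Write $H_T$, $H$ and $H_0$ for the equivariant Borel--Moore homology of the space of triples of $(T,N)$, of $\mc{R}$, and of $\Gr$. We take equivariance for $T$, for loop rotation, and for the scaling of $N$. The last two have parameters $\hbar$ and $m$. As in \cite{BFN}, loop rotation also acts on $N$ with weight $1/2$. Push-forward and restriction to the zero section give $W$-equivariant maps
\[
H_T\xrightarrow{\ \iota_*\ }H\xrightarrow{\ \mathbf{z}^*\ }H_0 .
\]

Over each Schubert cell, $\mc{R}$ is a vector bundle \cite[Lemma~2.2]{BFN}. Hence the three modules are free over $\C[\mf{t}][\hbar,m]$, with bases indexed by $\Lambda$, and both maps are triangular for the Bruhat order. The diagonal entries of $\iota_*$ are the Euler classes of the cells, which are products of affine roots $\alpha+k\hbar$. Those of $\mathbf{z}^*$ are the Euler classes
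\[
e_\lambda=\prod_{\chi(\lambda)<0}\ \prod_{j=0}^{-\chi(\lambda)-1}\big(\chi+m-(j+\tfrac12)\hbar\big).
\]
None of these entries vanishes identically at $m=0$, whether $\hbar=0$ or $\hbar=1$.

From now on, set $\hbar=1$. Let $S=\C[\mf{t}][m]$, with fraction field $K$. Let $K\rtimes\Lambda$ be the algebra of difference operators, where $(u^\lambda f)(x)=f(x+\lambda)$. Sending the class of the fixed point $\lambda\in\Gr$ to $u^\lambda$, we regard $H_T\subset H\subset H_0$ as $S$-submodules of $K\rtimes\Lambda$. Then $H_T$ has basis $r^\lambda=e_\lambda u^\lambda$. The invariants $H^W$ form a subalgebra of $K\rtimes\Lambda$, which is the quantized Coulomb branch with mass $m$. See \cite[\S5]{BFN} and \cite[Appendix~A]{BFNslices}.

The module $H_0$ has a standard description \cite[Chapter~XI]{Kum}. Put $\widetilde W=\Lambda\rtimes W$. The nil-Hecke algebra $\mc{H}\subset K\rtimes\widetilde W$ is generated by $S$, by $\widetilde W$, and by the operators $\partial_a=a^{-1}(1-s_a)$ for the affine roots $a=\alpha+k$. Let $\mathbf{e}\in\C W$ be the trivial idempotent, and identify $K\rtimes\Lambda$ with $(K\rtimes\widetilde W)\mathbf{e}$. Localization on Bott--Samelson varieties gives $H_0=\mc{H}\mathbf{e}$.

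Let $S'=\C(\mf{t})[m]$. Let $S''$ be the localization of $S$ at all $\chi+m+k$ with $k\in\frac12+\Z$.

\begin{lem}\label{lem:two}
We have $H=S'H_T\cap S''H_0$. Every element of $H$ has the form $\sum c_\lambda r^\lambda$, where the denominator of $c_\lambda$ is a product of pairwise non-proportional affine roots.
\end{lem}

\begin{proof}
Triangularity gives $S'H=S'H_T$ and $S''H=S''H_0$. The polynomials inverted in $S'$ are coprime to those inverted in $S''$, so $S'\cap S''=S$. The first claim follows because $H$ is free.

Let $\sum f_ww\in\mc{H}$. By construction, the $f_w$ have poles only along affine root hyperplanes. We recall why these poles are simple; compare \cite{GKV}. Take a general point $x$ of the hyperplane $a=0$. The finitely many points $w^{-1}x$ that occur are distinct, except that $w$ and $s_aw$ give the same point. The operator preserves $S$. Apply it to polynomials which agree to high order with $1$, or with $w^{-1}a$, at the point $w^{-1}x$, and which vanish to high order at the other points. By Krull's intersection theorem, $f_w+f_{s_aw}$ and $a(f_w-f_{s_aw})$ are regular at $x$. Hence so is $af_w$.

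Now let $\sum c_\lambda r^\lambda\in H\subset H_0$. Then $c_\lambda\in S'$, and $Dc_\lambda e_\lambda\in S$ for a squarefree product $D$ of affine roots. Therefore $Dc_\lambda\in S'\cap S''=S$.
\end{proof}

Put
\[
\gamma=\prod_\chi\Gamma\big(\chi+m+\tfrac12\big),\qquad \epsilon(\lambda)=(-1)^{\sum_{\alpha>0}\alpha(\lambda)} .
\]
The meromorphic function $\gamma$ is $W$-invariant, and $\epsilon$ is a character of $\pi_1(G)$. For $f\in K$, let $\bar f$ be obtained by conjugating coefficients, using the real form $\mf{t}_\R=\Lambda\otimes\R$. Define an antilinear automorphism $\rho$ of $K\rtimes\Lambda$ by
\begin{equation}\label{eq:rho}
\rho\big(f(x,m)\,u^\lambda\big)=\epsilon(\lambda)\,\bar f(-x,-m)\,\frac{\gamma(x)}{\gamma(x-\lambda)}\,u^{-\lambda}.
\end{equation}

\begin{lem}\label{lem:rho}
The automorphism $\rho$ maps $H^W$ into itself.
\end{lem}

\begin{proof}
The functional equation of $\Gamma$ gives
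\begin{equation}\label{eq:rhor}
\rho\big(c(x,m)\,r^\lambda\big)=\pm\,\bar c(-x,-m)\,r^{-\lambda}.
\end{equation}
So $\rho$ preserves $S'H_T$.

Extend $\rho$ to $K\rtimes\widetilde W$ by the identity on $W$. We claim that it preserves the subalgebra $S''\mc{H}$. It is the composite of three automorphisms. The first is $(x,m)\mapsto(-x,-m)$ combined with complex conjugation, which preserves $S''$ and permutes the $\partial_a$. The second is the twist by $\epsilon$, which fixes each $\partial_a$. The third is conjugation by $\gamma$. It sends $w\in\widetilde W$ to $g_ww$, where $g_w=\gamma/w(\gamma)$ is a unit of $S''$. Because of the parameter $m$, the function $\gamma$ is finite and non-zero at a general point of $a=0$. Thus $g_{s_a}=1$ on that hyperplane, and
\[
\gamma\,\partial_a\gamma^{-1}=\partial_a+a^{-1}(1-g_{s_a})s_a\in S''\mc{H}.
\]
This proves the claim. Hence $\rho$ preserves $S''H_0$, and it preserves $H$ by Lemma~\ref{lem:two}. Finally, $\rho$ commutes with $W$.
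\end{proof}

\subsection{The sphere trace}

Assume that $(G,N)$ is conical, and set $m=0$. The algebra $U=H^W/mH^W$ is filtered by finite-dimensional subspaces $F_kU$, with associated graded Poisson algebra $\mc{A}$. The charge splits it into even and odd parts.

Since the diagonal entries above do not vanish, $U$ is still an algebra of difference operators. We write its elements as
\[
a=\sum a_\lambda u^\lambda=\sum c_\lambda r^\lambda .
\]
The entries do not vanish at $\hbar=0$ either, so the filtration can be read from the coefficients. Namely, $a\in F_kU$ if and only if $2\deg c_\lambda+\sum_\chi|\chi(\lambda)|\le k$ for all $\lambda$. By Lemma~\ref{lem:rho} and \eqref{eq:rhor}, $\rho$ induces an antilinear automorphism of $U$ that preserves the filtration and the parity.

Put
\[
\mu(x)=\gamma(x)\gamma(-x)\prod_\alpha\sin\pi\alpha(x)=\prod_\chi\frac{\pi}{\cos\pi\chi(x)}\prod_\alpha\sin\pi\alpha(x),
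\qquad
\Tr(a)=\int_{\mf{t}_\R}a_0(i\sigma)\,\mu(i\sigma)\,d\sigma .
\]

\begin{prop}\label{prop:trace}
The integral converges. If $a$ has parity $|a|$ then $\Tr(ab)=(-1)^{|a|}\Tr(ba)$. Moreover, $\Tr(a\rho(a))>0$ for every non-zero $a\in U$.
\end{prop}

\begin{proof}
The function $d$ is linear on the cones of a rational fan, and positive on non-zero lattice points. So $d(\sigma)\ge c\|\sigma\|$ on $\mf{t}_\R$, for some $c>0$. For $a,b\in U$, put
\[
P_\lambda(x)=a_\lambda(x)\,b_{-\lambda}(x+\lambda)\,\mu(x),
\]
so that $(ab)_0\,\mu=\sum_\lambda P_\lambda$.

We claim that $P_\lambda$ is holomorphic at all points $x=-s\lambda+i\sigma$ with $0\le s\le1$. We use Lemma~\ref{lem:two}. For each positive root $\alpha$, the poles of $a_\lambda/e_\lambda$ along $\alpha\in\Z$ are cancelled by $\sin\pi\alpha$. Those of $(b_{-\lambda}/e_{-\lambda})(x+\lambda)$ are cancelled by $\sin(-\pi\alpha)$. For each $\chi$, the real part of $\chi(x)$ lies between $0$ and $-\chi(\lambda)$. The corresponding factor of $e_\lambda(x)e_{-\lambda}(x+\lambda)$ vanishes at every point of $\frac12+\Z$ in that interval, so it cancels the poles of $1/\cos\pi\chi$. This proves the claim.

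The same grouping of factors bounds $|P_\lambda|$ by a polynomial in $\|\sigma\|$ times $e^{-\pi d(\sigma)}$, uniformly in $s$. Taking $b=1$ and $\lambda=0$ gives convergence. By Cauchy's theorem on complex lines parallel to $\lambda$, the integral
\[
J_\lambda(s)=\int_{\mf{t}_\R}P_\lambda(-s\lambda+i\sigma)\,d\sigma
\]
is independent of $s$. Since $\mu(x-\lambda)=(-1)^{d(\lambda)}\mu(x)$, we obtain
\[
\Tr(ab)=\sum_\lambda J_\lambda(0)=\sum_\lambda J_\lambda(1)=(-1)^{|a|}\Tr(ba).
\]

For positivity, take $b=\rho(a)$ and $s=1/2$, so that $x+\lambda=-\bar x$. For real $t$ and $k\in\Z$, the number $-\sin^2\pi(-k/2+it)$ equals $\sinh^2\pi t$ if $k$ is even, and $-\cosh^2\pi t$ if $k$ is odd. Hence $\epsilon(\lambda)\prod_\alpha\sin\pi\alpha(x)\ge0$. Now \eqref{eq:rho} gives, for almost all $\sigma$,
\[
P_\lambda(x)=\big|a_\lambda(x)\,\gamma(x+\lambda)\big|^2\prod_\alpha|\sin\pi\alpha(x)| .
\]
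Thus $J_\lambda(1/2)>0$ whenever $a_\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) The variety $\mc{M}_C$ is normal, and its smooth locus carries a symplectic form $\omega$ of weight $2$ \cite[\S6]{BFN}. If $\xi$ is a Poisson derivation of degree zero, then $\iota_\xi\omega$ is closed of weight $2$. By Cartan's formula for the Euler field, and by normality, it is the differential of a unique element of $\mc{A}_2$. So the automorphism group has Lie algebra $\g$.

The even part $\hat\g$ of $F_2U$ is a Lie algebra with $\hat\g/\C\cong\g$. It acts on $F_kU$ by commutators, and the form $\Tr(ab)$ is invariant by Proposition~\ref{prop:trace}. Let $V\subset F_kU$ be a submodule. Since $\rho(\hat\g)=\hat\g$, the space $\rho(V)$ is also a submodule. Hence so is
\[
V'=\{a\in F_kU : \Tr(a\rho(b))=0\text{ for all }b\in V\}.
\]
Positivity gives $V\cap V'=0$, and then $F_kU=V\oplus V'$ by counting dimensions. Therefore every $\mc{A}_k=F_kU/F_{k-1}U$ is a semisimple $\g$-module. As $\mc{A}$ is finitely generated, the identity component of the automorphism group has a faithful semisimple representation. It is therefore reductive.

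(b) Let $a\neq0$ lie in the odd part of $F_1U$, which is isomorphic to $\mc{A}_1$. The commutator $[a,\rho(a)]$ is a scalar, and its trace is $2\Tr(a\rho(a))\neq0$. So the Poisson bracket is a symplectic form on $\mc{A}_1$. The derivations $\{f,-\}$, for $f\in\mc{A}_1$, commute with each other and are locally nilpotent. Taylor's formula then gives $\mc{A}=\mathrm{Sym}(\mc{A}_1)\otimes\mc{A}'$, where $\mc{A}'$ is the Poisson centralizer of $\mc{A}_1$.

(c) By \eqref{eq:monopole}, $\g$ is the direct sum of $\mf{z}$ and one line of charge $[\lambda]$ for each dominant $\lambda$ with $d(\lambda)=2$. The subalgebra $\mf{z}$ acts diagonalizably, and by assumption it is its own centralizer. Since $\g$ is reductive, the claim follows.
\end{proof}

\subsection{Isotropic decompositions}

We return to quivers. Put $p(\beta)=1-\frac12(\beta,\beta)$. We write $\beta<\beta'$ if $\beta'-\beta$ is a non-zero element of $\N^I$. Let $\Sigma$ be the set of non-zero $\sigma\in\N^I$ such that $(\beta,\sigma-\beta)\le-2$ whenever $0<\beta<\sigma$. We use two results of Crawley-Boevey.
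\begin{itemize}
\item The set $\Sigma$ is the set of dimension vectors of simple modules for the preprojective algebra of $Q$ \cite[Theorems~1.2 and~5.6]{CB1}.
\item Every $\beta\in\N^I$ has a \emph{canonical decomposition} as a sum of elements of $\Sigma$, and every other such decomposition refines it \cite[Theorem~1.1]{CB2}.
\end{itemize}
Call $\sigma\in\Sigma$ \emph{real} if it is the coordinate vector of a vertex without loops. The definition of $\Sigma$ shows that every other $\sigma\in\Sigma$ pairs non-positively with all coordinate vectors. In particular, it has $p(\sigma)>0$.

A coweight of $G$ is a collection of integers $\lambda_{i,r}$, with $1\le r\le v_i$, up to a common shift. For $k\in\Z$, let $\beta^k_i$ be the number of $r$ with $\lambda_{i,r}\ge k$. The distance between two integers is the number of thresholds $k$ that separate them. Therefore
\[
d(\lambda)=-\sum_{k\in\Z}(\beta^k,v-\beta^k).
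\]
So the theory is good if and only if $v\in\Sigma$, which we now assume. The dominant coweights with $d(\lambda)=2$ are those for which exactly one $\beta^k$ differs from $0$ and $v$, and that one lies in
\[
\Phi=\{\beta : 0<\beta<v,\ (\beta,v-\beta)=-2\}.
\]
The charge of such a coweight is the class of $\beta$ in $\pi_1(G)=\Z^I/\Z v$. Distinct elements of $\Phi$ have distinct non-zero classes.

If $v=\sigma_1+\dots+\sigma_s$, with $s\ge2$ and all $\sigma_k>0$, then
\begin{equation}\label{eq:p}
\sum_kp(\sigma_k)=p(v)-1+\frac12\sum_k\big(2+(\sigma_k,v-\sigma_k)\big)\le p(v)-1 .
\end{equation}
Equality holds if and only if every $\sigma_k$ lies in $\Phi$. The inequality also holds with $v$ replaced by any element of $\Sigma$.

An \emph{isotropic decomposition} is an unordered decomposition $\tau$ of $v$ into elements of $\Phi\cap\Sigma$. The name, and part (a) of the next lemma, are from \cite{BS}. We attach a graph $\Gamma_\tau$ to $\tau$. Equal real terms are collected into a single vertex, and every other term gives a vertex of its own. Let $\beta_i$ be the term at the vertex $i$, and $\delta_i$ the number of terms collected there. Join $i\neq j$ by $-(\beta_i,\beta_j)\ge0$ edges. Let $S_\tau$ be the group of permutations of the vertices that preserve the map $i\mapsto\beta_i$. It acts on $\Gamma_\tau$ by graph automorphisms.

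\begin{lem}\label{lem:comb}
\begin{enumerate}
\item[(a)] The graph $\Gamma_\tau$ is an affine Dynkin diagram, with minimal imaginary root $\delta$.
\item[(b)] Identify the finite root system $R_\tau$ of $\Gamma_\tau$ with the set of real roots $n$ such that $0<n<\delta$, taken modulo $\delta$. Then $n\mapsto\sum n_i\beta_i$ induces a bijection $\bigsqcup_\tau R_\tau/S_\tau\to\Phi$. It carries negation to $\beta\mapsto v-\beta$.
\item[(c)] Three elements of $\Phi$ sum to zero in $\Z^I/\Z v$ if and only if they are the images of three roots, with sum zero, of a single $R_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C$ be the Cartan matrix of $\Gamma_\tau$. Then $(C\delta)_i=2+(\beta_i,v-\beta_i)=0$. Let $0<n<\delta$ and $\beta=\sum n_i\beta_i$. At each vertex, either $(\beta_i,\beta_i)=2$ or $n_i(\delta_i-n_i)=0$. Hence
\begin{equation}\label{eq:C}
(\beta,v-\beta)=n^{T}C(\delta-n)=-n^TCn .
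\end{equation}
Since $v\in\Sigma$, no such $n$ lies in the kernel of $C$. So $\Gamma_\tau$ is connected and $\delta$ is indivisible. A connected graph whose Cartan matrix kills a positive vector is an affine Dynkin diagram.

(b) By \eqref{eq:C}, the vector $\sum n_i\beta_i$ lies in $\Phi$ exactly when $n$ is a real root.

We claim that any decomposition of $v$ into elements of $\Phi$ can be refined to an isotropic one. A term $\sigma\notin\Sigma$ splits as $\sigma'+\sigma''$ with $(\sigma',\sigma'')\ge-1$, and then $p(\sigma')+p(\sigma'')\ge p(\sigma)$. So equality still holds in \eqref{eq:p}, and all terms remain in $\Phi$. Repeating this proves the claim. Applied to $v=\beta+(v-\beta)$, it gives surjectivity.

Suppose that $\beta\in\Phi$ is the sum of some of the terms of $\tau$. These terms refine the canonical decomposition of $\beta$. If the refinement were proper, replacing them by the canonical decomposition would increase $\sum p(\sigma_k)$, contradicting \eqref{eq:p}. So these terms are the canonical decomposition of $\beta$. Likewise, the remaining terms are the canonical decomposition of $v-\beta$. Thus $\beta$ determines $\tau$, and determines $n$ up to $S_\tau$.

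(c) If three elements of $\Phi$ sum to zero modulo $v$, then their sum is $v$ or $2v$. Replacing each $\beta$ by $v-\beta$ if necessary, we may assume that it is $v$. Refine this decomposition to an isotropic one. The three elements are then the images of roots $n,n',n''$ with $n+n'+n''=\delta$. The converse is clear.
\end{proof}

Write $\Phi_\tau\subset\Phi$ for the image of $R_\tau$, and put $\widetilde D_3=\widetilde A_3$. The group $S_\tau$ is generated by transpositions. Each of them exchanges two vertices joined by an even number of edges, since $(\beta_i,\beta_i)$ is even. The only such automorphisms of affine Dynkin diagrams exchange the two vertices of $\widetilde A_1$, two opposite vertices of $\widetilde A_3$, or two leaves of $\widetilde D_n$ with a common neighbour. This leaves the six possibilities in the following table, whose last row defines a semisimple Lie algebra $\g_\tau$. Here $n\ge3$.
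\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c|c||c|c|c}
\Gamma_\tau & \text{any} & \widetilde D_n & \widetilde D_4 & \widetilde A_1 & \widetilde D_n & \widetilde D_4\\ \hline
S_\tau & 1 & \mf{S}_2 & \mf{S}_3 & \mf{S}_2 & \mf{S}_2\times\mf{S}_2 & \mf{S}_4\\ \hline
\g_\tau & \text{of type }R_\tau & \mf{so}_{2n-1} & \text{of type }G_2 & 0 & \mf{so}_{2n-2} & \mf{sl}_3
\end{array}
\]
Call $\tau$ \emph{ordinary} in the first three cases. Then $S_\tau$ fixes an extending vertex, so it acts on the finite Dynkin diagram. The algebra $\g_\tau$ is the fixed subalgebra of $S_\tau$ in the simple Lie algebra of type $R_\tau$. Its root system is the image of $R_\tau$ in the $S_\tau$-coinvariants of the root lattice.

In the last three cases, some root lies in the same $S_\tau$-orbit as its negative. So $v/2\in\Phi_\tau$, and $v$ is doubled. Conversely, suppose that $v/2\in\Phi_\tau$. Then $\tau$ consists of two copies of the canonical decomposition of $v/2$. No term occurs exactly once, so $\tau$ is not ordinary. Thus there is exactly one non-ordinary decomposition if $v$ is doubled, and none otherwise.

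\subsection{Coulomb branches of quivers}

\begin{thm}\label{thm:table}
For every good theory $(Q,v)$, we have $[\g,\g]\cong\bigoplus_\tau\g_\tau$, where $\tau$ runs over the isotropic decompositions of $v$. The rank of $\g$ is $|I|$ if $v$ is doubled, and $|I|-1$ otherwise.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:general} and \eqref{eq:monopole}, $\g$ is reductive and $\g=\mf{z}\oplus\bigoplus_{\beta\in\Phi}\C y_\beta$, where $y_\beta$ has charge $\beta$. Comparing charges and using Lemma~\ref{lem:comb}, we see that
\begin{equation}\label{eq:commute}
\{y_\beta,y_{\beta'}\}=0\qquad\text{if }\beta\in\Phi_\tau\text{ and }\beta'\notin\Phi_\tau .
\end{equation}

Write $v=lv_0$ with $v_0$ indivisible. If $jv_0\in\Phi$ then $j(l-j)(v_0,v_0)=-2$, which forces $l=2$ and $j=1$. So the centralizer $\mf{h}$ of $\mf{z}$ is $\mf{z}\oplus\C y_{v/2}$ if $v$ is doubled, and $\mf{z}$ otherwise. In either case $\mf{h}$ is an abelian Levi subalgebra, hence a Cartan subalgebra. This gives the rank.

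Let $\tau$ be ordinary. By \eqref{eq:commute}, each $y_\beta$ with $\beta\in\Phi_\tau$ is a root vector for $\mf{h}$, and its root vanishes on $y_{v/2}$ when $v$ is doubled. Again by \eqref{eq:commute}, these roots form a union $\Psi_\tau$ of irreducible components of the root system of $\g$.

Three roots in $\Psi_\tau$ sum to zero if and only if the corresponding $\beta,\beta',\beta''$ sum to zero in $\Z^I/\Z v$. Indeed, if the roots sum to zero, then $\{y_\beta,y_{\beta'}\}$ is a non-zero multiple of $y_{v-\beta''}$, and we compare charges. The converse is clear.

The root lattice of any reduced root system is presented by one generator $[a]$ for each root, subject to $[a]+[-a]=0$, and to $[a]+[b]+[c]=0$ whenever $a+b+c=0$. This holds because every positive root is reached by adding one simple root at a time. By Lemma~\ref{lem:comb}, the root lattice of $\Psi_\tau$ is therefore the group of $S_\tau$-coinvariants of the root lattice of $R_\tau$, and $\Psi_\tau$ is the image of $R_\tau$. So $\Psi_\tau$ is the root system of $\g_\tau$. This finishes the proof if $v$ is not doubled.

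Suppose that $v$ is doubled, and let $\tau$ be the non-ordinary decomposition. The remaining roots of $\g$ form a root system $\Psi$ with $|\Phi_\tau|-1$ elements. If $\Gamma_\tau=\widetilde A_1$, then $\Psi$ is empty.

If $S_\tau=\mf{S}_4$, then $v=4\beta+2\beta'$, where $\beta'$ is the term at the central vertex. The set $\Phi_\tau$ consists of $\beta$, of $3\beta+2\beta'$, and of $k\beta+\beta'$ for $0\le k\le4$. So $\Psi$ has six roots, and their restrictions to the hyperplane $\mf{z}\subset\mf{h}$ are proportional. Thus $\Psi$ has rank at most two, and it is of type $A_2$.

Finally, let $\Gamma_\tau=\widetilde D_n$ and $S_\tau=\mf{S}_2\times\mf{S}_2$. Then $R_\tau=\{\pm\varepsilon_i\pm\varepsilon_j : i<j\}$, and $S_\tau$ acts by changing the signs of $\varepsilon_1$ and $\varepsilon_n$. The orbit $\{\pm\varepsilon_1\pm\varepsilon_n\}$ corresponds to $v/2$. The other orbits are $4(n-2)$ pairs and $2(n-2)(n-3)$ fixed roots. So $|\Psi|=2(n-1)(n-2)$.

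A character of $\Z^I/\Z v$ with value $-1$ on $v/2$ defines an automorphism $\kappa$ of $\g$, which acts on $\mf{h}$ as a reflection fixing $\mf{z}$. A root is moved by $\kappa$ exactly when some other root has the same restriction to $\mf{z}$. The torsion subgroup of $\Z^I/\Z v$ is generated by $v/2$. Hence the number of moved roots is the number of $\beta\in\Phi$ such that $\beta+v/2$ is congruent to an element of $\Phi$. By Lemma~\ref{lem:comb}(c), these $\beta$ correspond to the $4(n-2)$ pairs above.

Since $\mf{z}$ contains regular elements, $\kappa$ preserves a set of simple roots. Being a reflection that moves some root, it acts on this set as a transposition. The components of the Dynkin diagram that meet this transposition form a diagram of type $A_2$, or of type $D_r$ with $r\ge2$. In the first case, $\kappa$ moves $4$ of their $6$ roots. In the second, it moves $4(r-1)$ of their $2r(r-1)$ roots. The first case would give $n=3$ and $|\Psi|=4<6$, which is impossible. So $r=n-1$, and these components exhaust $\Psi$.
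\end{proof}

For example, take a chain of three vertices with $v=(1,2,3)$ and a loop at the last vertex. The two balanced vertices without loops account only for $\mf{sl}_3$. The only isotropic decomposition is the one into coordinate vectors, with $\Gamma_\tau=\widetilde D_4$ and $S_\tau=\mf{S}_3$. So $\g$ is simple of type $G_2$.

\subsection{Higgs branches}

It remains to interpret $\Gamma_\tau$ and $S_\tau$ geometrically; compare \cite{BS,Wu}. The variety $\mc{M}_H$ has dimension $2p(v)$, and it parametrizes semisimple modules $M=\bigoplus M_i^{\oplus\delta_i}$ for the preprojective algebra. Its symplectic leaves are the strata on which the multiplicities $\delta_i$ and the vectors $\beta_i=\dim M_i$ are fixed \cite{BS}. Such a stratum has dimension $2\sum p(\beta_i)$, because the simple modules of dimension $\beta\in\Sigma$ form an irreducible variety of dimension $2p(\beta)$ \cite{CB1}.

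By \eqref{eq:p}, a stratum has codimension two exactly when all $\beta_i$ lie in $\Phi$, and $\delta_i=1$ whenever $p(\beta_i)>0$. So the codimension two leaves $\mc{L}_\tau$ are indexed by the isotropic decompositions.

\begin{lem}\label{lem:monodromy}
The slice to $\mc{L}_\tau$ is the Kleinian singularity of type $R_\tau$. If $\tau$ is ordinary, then the image of $\pi_1(\mc{L}_\tau)$ in the group of automorphisms of its Dynkin diagram is $S_\tau$.
\end{lem}

\begin{proof}
Let $\theta\in\Z^I$ satisfy $\theta\cdot v=0$, and let $\mc{M}_\theta$ be the moduli space of $\theta$-semistable modules. We use the \'etale local description of \cite[\S3]{BS}. Near $M\in\mc{L}_\tau$, the map $\mc{M}_\theta\to\mc{M}_H$ is isomorphic to the corresponding map for the Ext-quiver of $M$, with dimension vector $\delta$ and stability parameter $(\theta\cdot\beta_i)_i$. The Ext-quiver is $\Gamma_\tau$ with $p(\beta_i)$ loops added at each vertex $i$. Loops occur only where $\delta_i=1$, so they contribute a vector space factor. Taking $\theta=0$ gives the first claim.

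Let $\tau$ be ordinary, and let $0$ be an extending vertex fixed by $S_\tau$. By the proof of Theorem~\ref{thm:table}, the distinct vectors among the $\beta_i$ with $i\neq0$ give the simple roots of $\g_\tau$. In particular, they are linearly independent modulo $v$. Choose $\theta$ with $\theta\cdot\beta_i>0$ for all $i\neq0$. Over the slice, $\mc{M}_\theta$ is then the minimal resolution. By \cite{CB3}, it has one exceptional curve for each $i\neq0$, consisting of the stable nilpotent modules that contain the simple module at the vertex $i$.

The local description comes from Luna's slice theorem, and it preserves submodules. Indeed, filtrations correspond to cocharacters of $G$ along which a limit exists. Since the orbit of $M$ is affine, such a cocharacter can be conjugated into the stabilizer of $M$ without changing the filtration. Hence the exceptional curves over $M$ are the loci of $\theta$-stable modules containing $M_i$, for $i\neq0$.

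Monodromy therefore permutes the curves in the same way as it permutes the summands $M_i$. Now $\mc{L}_\tau$ is the quotient, by the free action of $S_\tau$, of the connected variety of tuples $(M_i)$ of pairwise non-isomorphic simple modules with $\dim M_i=\beta_i$. So the monodromy group is $S_\tau$.
\end{proof}

If $v$ is not doubled then every $\tau$ is ordinary, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:table} and Lemma~\ref{lem:monodromy}. The Namikawa Weyl group is $\prod_{\mc{L}}W(\mf{s}_{\mc{L}})^{\pi_1(\mc{L})}$, and each factor is the Weyl group of $\mf{s}_{\mc{L}}^{\,\pi_1(\mc{L})}$. This proves Corollary~\ref{cor:weyl}.

The assumption on $v$ cannot be dropped. For one vertex with two loops and $v=2$, the Lie algebra $\g$ is one-dimensional, while $\mc{M}_H$ has a leaf with slice of type $A_1$.

\end{document}
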